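\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\def\bp{\bar{\partial}}
\def\ep{\epsilon}
\def\tE{{\widetilde{E}}}
\def\vG{{\vec{\Gamma}}}
\def\bd{\mathbf{d}}
\def\bfs{\mathbf{s}}
\def\bft{\mathbf{t}}
\def\bfx{\mathbf{x}}
\def\bfz{\mathbf{z}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\Re{\operatorname{Re}}
\def\Str{\operatorname{Str}}
\def\resch{{\widetilde{[0,\infty)^{m}}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Renormalizations in holomorphic field theories on arbitrary closed complex manifolds}
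\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Yan showed that the heat kernel, Cauchy principal value and zeta function renormalizations of holomorphic Feynman graph integrals converge and agree on closed real-analytic K\"ahler manifolds. We prove this on every closed complex manifold, for every smooth Hermitian metric. Our propagator contains a torsion correction, which is $\bp$-exact and vanishes for K\"ahler metrics. We also prove that a correction is necessary: with the uncorrected Hodge propagator, each of the three renormalizations converges for all graphs if and only if the metric is K\"ahler.
\end{abstract}
\tableofcontents

\section{Introduction}

A perturbative quantum field theory on a manifold $M$ attaches an integral to each graph. The variables are points of $M$, one for each vertex, and the integrand contains one propagator for each edge. Propagators are singular on the diagonal, so the integral must be regularized. In general one must also subtract divergent terms before removing the regulator, and the answer depends on how this is done \cite{Hepp,Cos,DZ}. Theories that need no subtraction are therefore especially useful in geometry. The standard example is Chern--Simons theory, whose graph integrals converge on every closed oriented $3$-manifold \cite{AS,Kon}.

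Holomorphic field theories make sense on every complex manifold, and one may ask whether they are finite in the same generality. Their graph integrals need not converge absolutely. Finiteness was studied on Riemann surfaces by Li and Zhou \cite{LZ}, at one loop on $\C^n$ by Williams \cite{Wil}, and on $\C^2$ by Budzik, Gaiotto, Kulp, Wu and Yu \cite{BGKWY}. Wang \cite{Wang} proved it for all graphs on $\C^n$; see \cite{WW} for $\R^{n'}\times\C^n$. The strongest result that we know for curved spacetimes is the following. It is used in recent work of Li and Wang on BCOV theory \cite{LW}.

\begin{theorem*}[Wang--Yan \cite{WY1,WY2}]
Let $M$ be a closed K\"ahler manifold, and suppose that the metrics on $M$ and on the bundle of fields are real-analytic. Then the graph integrals formed from the Hodge propagator converge under heat kernel, Cauchy principal value and zeta function renormalization. The three values agree and define a current.
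\end{theorem*}

The K\"ahler hypothesis excludes natural spacetimes, such as Hopf manifolds and all compact twistor spaces of $4$-manifolds other than those of $S^4$ and $\C\mathbb P^2$ \cite{Hit}.

\subsection*{Main results}

In this paper we remove both hypotheses. On a Hermitian manifold, the adjoint $\bp^*$ contains a term $T$ of order zero given by the torsion of the metric. We delete this term at short distances. The resulting \emph{corrected propagator} solves the same equation $\bp\cP=\delta-\cH$ as the Hodge propagator, where $\cH$ is the harmonic projection kernel. The two propagators differ by a $\bp$-exact kernel, and they are equal if the metric is K\"ahler.

\begin{thm}[Theorem \ref{thm:main}]\label{intro1}
Let $M$ be any closed complex manifold, with arbitrary smooth Hermitian metrics on $M$ and on the bundle of fields. All graph integrals of a holomorphic field theory, formed from the corrected propagator, converge under heat kernel, Cauchy principal value and zeta function renormalization. The three values agree and define a current.
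\end{thm}

In particular, the theorem of Wang and Yan holds unchanged for smooth K\"ahler metrics. Theorem \ref{thm:main} also gives rates of convergence, allows a larger class of principal value cutoffs, and continues the zeta function meromorphically to the whole parameter space. The anomaly formula of \cite{WY2} extends as well (Corollary \ref{cor:anomaly}).

Our second result determines exactly when the correction can be omitted.

\begin{thm}[Theorem \ref{thm:sharp}]\label{intro2}
Fix any one of the three renormalizations, and form the graph integrals from the Hodge propagator of a smooth Hermitian metric $g$. They all converge if and only if $g$ is K\"ahler. If $g$ is not K\"ahler, the wheel with $\dim_\C M-1$ edges diverges.
\end{thm}

Both theorems concern individual graphs. We make no claim about cancellations between graphs or about the quantum master equation.

The proof of Theorem \ref{intro1} has three steps.
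\begin{enumerate}[(1)]
\item We put $t=|\tau|^2$ and $z=w+\tau u$ with $\tau$ complex. The corrected heat equation then has coefficients that are smooth at $\tau=0$. Hence its kernel has only a holomorphic pole in $\tau$.
\item In each Hepp sector, a spanning forest gives coordinates in which the whole integrand has only holomorphic poles. Rotation invariance removes these poles after integration.
\item We encode a cutoff in position space by additional edges. Step (2), applied to the enlarged graph, then identifies the principal value.
\end{enumerate}

The complex Schwinger parameter and the use of rotation invariance in (2) are ideas of Wang and Yan \cite{WY2}, who implement them with wonderful compactifications. They also brought Getzler's rescaling \cite{Get} to this problem \cite{WY1}. Step (1) is a holomorphic version of that rescaling, in the spirit of \cite{HY}, and the formula for our propagator is modeled on superconnections \cite{Qui}. Sectors and multivariable analytic continuation go back to Hepp \cite{Hepp} and Speer \cite{Spe}. The use of complex powers in (3) is classical \cite{At}. The effect of torsion on Getzler's rescaling is known from Bismut's work on the local index theorem \cite{Bis}.

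\section{Propagators, graph integrals and main results}

In this section we construct the corrected propagator, recall the three renormalizations from \cite{WY2}, and state our results precisely.

\subsection{Propagators on Hermitian manifolds}

Let $M$ be a closed complex manifold of dimension $n\ge1$ with a smooth Hermitian metric $g$. Let $E$ be a holomorphic vector bundle of positive rank, with a smooth Hermitian metric and a non-degenerate holomorphic pairing $\omega:E\otimes E\to K_M$. Put $\tE=E\otimes\Lambda^\bullet T^*_{0,1}M$ and $\Delta=[\bp,\bp^*]$. All commutators are graded.

A \textbf{chart} is an open set $U\subset M$, identified biholomorphically with an open subset of $\C^n$, together with a holomorphic frame of $E$. We do not require $U$ to be connected, so every finite subset of $M$ lies in a chart. We write $\theta^j=d\bar z^j\wedge$, and $\iota_j$ for contraction with $\p_{\bar j}=\p/\p\bar z^j$. We normalize $\langle d\bar z^j,d\bar z^i\rangle=g^{i\bar j}$; other conventions only rescale the time variable. Repeated indices are summed.

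\begin{lem}\label{lem:torsion}
The formula
\[
T=\tfrac12T^{ab}_c\,\theta^c\iota_a\iota_b,\qquad
T^{ab}_c=g^{i\bar a}g^{k\bar b}(\p_kg_{i\bar c}-\p_ig_{k\bar c}),
\]
defines an endomorphism of $\tE$, which vanishes if and only if $g$ is K\"ahler. In every chart, the operator $Q:=\bp^*-T$ has the form
\begin{equation}\label{eq:Q}
Q=(-g^{i\bar j}\p_i+B^j)\,\iota_j,
\end{equation}
where the $B^j$ are smooth endomorphisms of $E$.
\end{lem}

\begin{proof}
Up to a constant, $T^{ab}_c$ is obtained by raising two indices of $\p$ of the fundamental form of $g$. This proves the first assertion. We have $\bp=\theta^i\p_{\bar i}$ and $(\theta^i)^*=g^{i\bar a}\iota_a$. Integration by parts gives
\[
(\p_{\bar i})^*=-\p_i+C_i+g^{k\bar b}(\p_ig_{k\bar c})\,\theta^c\iota_b .
\]
Here $C_i$ comes from the volume form and the metric of $E$, and the last term comes from the metric of $\Lambda^\bullet T^*_{0,1}M$. In $\bp^*=(\p_{\bar i})^*\circ g^{i\bar a}\iota_a$, the last term contributes $T$ and the others have the form \eqref{eq:Q}.
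\end{proof}

We write $(z,w)$ for points of $M\times M$. As in \cite{WY1}, the pairing determines a $\bp$-closed distributional section $\delta$ of $\tE\boxtimes\tE$. In a chart,
\[
\delta=\delta_0\,\varpi(w),\qquad \delta_0=\delta(z-w)\prod_{j=1}^n(d\bar z^j-d\bar w^j),
\]
where $\varpi$ is a nonzero constant multiple of the tensor inverse to $\omega$. The kernel of an operator $A$ on $\Gamma(\tE)$ is $A\delta$, with $A$ acting on the variable $z$. Let $\cH$ be the kernel of the harmonic projection.

A \textbf{Schwinger kernel} is a smooth form on $(0,\infty)$ with values in $\Gamma(\tE\boxtimes\tE)$. Such forms carry the differential $\bd=dt\,\p_t+\bp$, where $\bp$ acts on $M\times M$. The \textbf{Hodge propagator} in Schwinger space, which is the one used in \cite{WY1,WY2}, is
\[
P_t=e^{-t\Delta}\delta-dt\wedge\bp^*e^{-t\Delta}\delta .
\]
By \cite[Proposition 2.37]{BGV}, there is $c>0$ such that $e^{-t\Delta}\delta-\cH=O(e^{-ct})$ in every $C^k$ norm as $t\to\infty$. The $dt$-component of $P_t$ is therefore $O(e^{-ct})$ in the same sense.

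\begin{defn}
Fix a smooth function $\eta$ with $\eta(t)=1$ for $t\le1$ and $\eta(t)=0$ for $t\ge2$. Put $A_t=t(\bp^*-\eta(t)T)$. The \textbf{corrected propagator} in Schwinger space is
\[
\cP_t=e^{-[\bd,A_t]}\delta
=e^{-[\bp,A_t]}\delta-dt\wedge\int_0^1e^{-v[\bp,A_t]}\,(\p_tA_t)\,e^{-(1-v)[\bp,A_t]}\delta\,dv .
\]
\end{defn}

The operator $[\bp,A_t]$ has the same principal symbol as $t\Delta$. Heat kernels of such operators are smooth and depend smoothly on parameters \cite[Chapter 2]{BGV}, so $\cP_t$ is a Schwinger kernel.

\begin{prop}\label{prop:propagator}
\begin{enumerate}[(1)]
\item $\cP_t=P_t$ for $t\ge2$. If $g$ is K\"ahler, then $\cP_t=P_t$ for all $t$.
\item $\bd\cP_t=0$.
\item The distribution $\cP=-\int_0^\infty\cP_t$ satisfies $\bp\cP=\delta-\cH$. It differs from $P=-\int_0^\infty P_t$ by a $\bp$-exact distribution.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because $\bp^*$ commutes with $\Delta$. The differential $\bd$ commutes with $[\bd,A_t]$, and hence with its exponential by Duhamel's formula. Since $\bd\delta=0$, we get (2).

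For $t\le1$ we have $A_t=tQ$, and the heat semigroup of $[\bp,Q]$ is strongly continuous on every Sobolev space. Both components of $\cP_t$ are therefore continuous at $t=0$ as distributions, and the first tends to $\delta$. Integrating (2) over $t$ gives $\bp\cP=\delta-\cH$. Now replace $\eta$ by $a\eta$, $0\le a\le1$, and denote the resulting objects by $A_t^a$ and $\cP_t^a$. Then
\[
\p_a\cP^a_t=\bd S^a_t,\qquad
S^a_t=\int_0^1e^{-v[\bd,A^a_t]}\,t\eta(t)T\,e^{-(1-v)[\bd,A^a_t]}\delta\,dv .
\]
The form $S^a_t$ vanishes for $t\ge2$ and is $O(t)$ as a distribution when $t\to0$. Integrating over $t$ and $a$ shows that $\cP-P$ is exact.
\end{proof}

\subsection{Graph integrals and their renormalizations}

\begin{defn}
A \textbf{decorated directed graph} $\vG$ has finite ordered sets $\vG_0$ of vertices and $\vG_1$ of edges. Each edge $e$ has ends $e^+$ and $e^-$, which may coincide. Each vertex $v$ of valence $k$ carries a multilinear operator $I_v$ from $k$ sections of $\tE$ to $\Omega^{n,\bullet}(M)$. In a chart, $I_v$ is a finite sum of terms
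\[
c\wedge dz^1\wedge\cdots\wedge dz^n\wedge\p^{\mathbf j_1}\varphi_1^{i_1}\wedge\cdots\wedge\p^{\mathbf j_k}\varphi_k^{i_k},
\]
where the $\p^{\mathbf j}$ are holomorphic derivatives and $c$ is a smooth $(0,\bullet)$-form. The decoration is \textbf{holomorphic} if every $c$ is a holomorphic function.
\end{defn}

Put $m=|\vG_1|$ and let $\Phi\in\Omega^\bullet(M^{|\vG_0|})$. Given a Schwinger kernel $R$, we place a copy of $R$ with parameter $t_e$ on each edge, apply the operators $I_v$, and multiply by $\Phi$. This gives a smooth form $\widetilde W(\vG,\Phi)$ on $(0,\infty)^m\times M^{|\vG_0|}$. If $\Phi$ is supported in $U^{|\vG_0|}$ for a chart $U$, it is a finite sum of terms
\begin{equation}\label{eq:local}
\bigwedge_{e\in\vG_1}R_e(t_e,z_{e^+},z_{e^-})\wedge\Psi .
\end{equation}
Here $\Psi$ is the product of $\Phi$ with a fixed smooth form. Each $R_e$ is a component, in the frame of $E\boxtimes E$, of a holomorphic derivative of $\chi R$, where $\chi\in C_c^\infty(U\times U)$ equals $1$ on a large enough compact set. A partition of unity always reduces us to this case.

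We write $F(\bft,\bfz)\,d\bft\,d\bfz$ for the top-degree part of $\widetilde W(\vG,\Phi)$, viewed as a measure, and we put
\[
\widehat W(\vG,\Phi)=\int_{M^{|\vG_0|}}\widetilde W(\vG,\Phi),\qquad
\check F(\bfz)=\int_{(0,\infty)^m}F(\bft,\bfz)\,d\bft .
\]
The last integral is considered only when the points $z_v$ are distinct.

\begin{defn}\label{defn:sep}
A \textbf{separation function} is a real function $\sigma\in C^\infty(M\times M)$ with the following property. In every chart, with $x=z-w$, we have $\sigma=\sigma_{ij}(z,w)x^i\bar x^j$ for some smooth $\sigma_{ij}$, and on each compact subset of $U\times U$ we have $\sigma\ge c|x|^2$ for some $c>0$. A \textbf{cutoff function} is a product
\begin{equation}\label{eq:h}
h(\bfz)=\prod_{v<v'}\sigma_{vv'}(z_v,z_{v'})^{a_{vv'}},
\end{equation}
where the $\sigma_{vv'}$ are separation functions and $a_{vv'}>0$. We put $|a|=\sum a_{vv'}$.
\end{defn}

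The cutoff of \cite{WY2} has $a_{vv'}=1$ and $\sigma_{vv'}=\tilde\rho^2$, where $\tilde\rho^2$ is smooth, positive off the diagonal, and equal to the squared distance near the diagonal. Lemma \ref{lem:distance} shows that this is a special case of \eqref{eq:h}.

\begin{defn}
\begin{enumerate}[(1)]
\item The \textbf{heat kernel renormalization} is the limit of $W_\ep^L=\int_{(\ep,L)^m}\widehat W(\vG,\Phi)$ as $\ep\to0$ and $L\to\infty$.
\item For $\bfs\in\C^m$ with all $\Re s_e$ large, put
\[
W^{\mathrm{ZF}}(\bfs)=\iint\prod_e\frac{t_e^{s_e}}{\Gamma(s_e+1)}\,F\,d\bft\,d\bfz .
\]
Suppose that this function extends holomorphically to $\{\Re s_e>0\text{ for all }e\}$ and continuously to the closure. Then $W^{\mathrm{ZF}}(\mathbf 0)$ is the \textbf{zeta function renormalization}.
\item The \textbf{Cauchy principal value renormalization} is the limit of $\int_{h>\ep}\check F\,d\bfz$ as $\ep\to0$.
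\end{enumerate}
\end{defn}

Each ordering $e_1,\dots,e_m$ of the edges gives coordinates $r_1,\dots,r_m$ on $(0,\infty)^m$ by
\begin{equation}\label{eq:sector}
t_{e_k}=r_1r_2\cdots r_k .
\end{equation}
The charts $\{r\in[0,\infty)^m\}$ glue to the partially compactified Schwinger space $\resch$ of \cite{Wang,WY2}. A form thus extends smoothly to $\resch$ exactly when it extends smoothly to each of these charts.

\subsection{Statement of the main theorems}

\begin{thm}\label{thm:main}
Let $\vG$ be a decorated directed graph, let $\Phi\in\Omega^\bullet(M^{|\vG_0|})$, and take $R=\cP_t$. Then $\widehat W(\vG,\Phi)$ extends smoothly to $\resch$ and is Lebesgue integrable. Its integral $W=W(\vG,\Phi)$ depends continuously on $\Phi$. Moreover:
\begin{enumerate}[(1)]
\item $W_\ep^L=W+O(\ep|\log\ep|^{m-1}+e^{-cL})$ for some $c>0$.
\item $W^{\mathrm{ZF}}$ extends meromorphically to $\C^m$. Its poles lie on the hyperplanes $\sum_{e\in S}s_e=-k$, where $\varnothing\ne S\subseteq\vG_1$ and $k\in\Z_{>0}$. It is holomorphic near $\mathbf 0$, and $W^{\mathrm{ZF}}(\mathbf 0)=W$.
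\item For every cutoff function $h$ and every $0<c<1/|a|$,
\[
\int_{h>\ep}\check F\,d\bfz=W+O(\ep^c).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
Suppose that $g$ is not K\"ahler, so that $n\ge2$, and take $R=P_t$. Let $\vG$ be the wheel with $n-1$ edges and $n-1$ bivalent vertices. There are a holomorphic decoration, a form $\Phi$ and a constant $\mathfrak c\ne0$ such that the following holds.
\begin{enumerate}[(1)]
\item If $n\ge3$, then as $\ep\to0$ and $s\to0^+$,
\[
W_\ep^L\sim\mathfrak c\log\frac1\ep,\qquad
W^{\mathrm{ZF}}(s,\dots,s)\sim\frac{\mathfrak c}{(n-1)s},\qquad
\int_{h>\ep}\check F\,d\bfz\sim\frac{\mathfrak c}{|a|}\log\frac1\ep .
\]
\item If $n=2$, then $W_\ep^L\sim\mathfrak c/\ep$, and $W^{\mathrm{ZF}}(s)\sim\mathfrak c/(s-1)$ as $s\to1^+$. The integral defining $\check F$ diverges on a nonempty open set.
\end{enumerate}
The statements about $W_\ep^L$ are uniform in $L\ge1$.
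\end{thm}

Theorem \ref{intro2} follows from these two theorems and Proposition \ref{prop:propagator}(1).

\section{Heat kernel and zeta function renormalization}

In this section we prove all of Theorem \ref{thm:main} except part (3). We first define a class of kernels and show that it contains $\cP_t$. We then study graph integrals of arbitrary kernels in this class.

\subsection{Regular kernels}

A \textbf{local kernel} is a smooth form $R$ on $(0,\infty)\times\C^n\times\C^n$ that involves only $dt,d\bar z,d\bar w$ and vanishes when $(z,w)$ lies outside some compact set. For any form $R$ in these differentials, let $R^\sharp$ be the form on $\C^*\times\C^n\times\C^n$ obtained by substituting
\begin{equation}\label{eq:sharp}
t=|\tau|^2,\quad z=w+\tau u,\quad dt\mapsto\tau\,d\bar\tau,\quad
d\bar z\mapsto d\bar w+\bar\tau\,d\bar u+\bar u\,d\bar\tau .
\end{equation}
Thus $R^\sharp$ is the $(0,\bullet)$-part of the pullback of $R$, and $(\bd R)^\sharp=\bp R^\sharp$, with $\bp$ acting on $(\tau,u,w)$.

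Put $\langle u\rangle=(1+|u|^2)^{1/2}$. Let $\cS$ be the space of smooth functions $f(\tau,u,w)$ on $\C\times\C^n\times\C^n$ for which all the seminorms
\[
\|f\|_l=\max_{|\alpha|\le l}\ \sup_{|\tau|\le l,\ u,\ w}\langle u\rangle^l|D^\alpha f|
\]
are finite. Here $D^\alpha$ runs over real partial derivatives in all the variables.

\begin{defn}
A local kernel $R$ is \textbf{regular} if, for some integer $N\ge0$, the coefficients of $\tau^NR^\sharp$ extend to elements of $\cS$. A Schwinger kernel $R$ is \textbf{regular} if the components of $\chi R$ are regular for every chart $U$ and every $\chi\in C_c^\infty(U\times U)$.
\end{defn}

Note that poles in $\bar\tau$ are not allowed. Holomorphic derivatives preserve regularity, because
\[
(\p_{z^i}R)^\sharp=\tau^{-1}\p_{u^i}R^\sharp,\qquad
(\p_{w^i}R)^\sharp=(\p_{w^i}-\tau^{-1}\p_{u^i})R^\sharp .
\]
Call a kernel \textbf{negligible} if all its derivatives are $O(t^k)$ as $t\to0$, for every $k$. A negligible local kernel $R$ is regular, since $|u|\le C/|\tau|$ on the support of $R^\sharp$.

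The next lemma is a quantitative form of the descent argument in \cite[\S3.4]{WY2}.

\begin{lem}\label{lem:descent}
Let $f\in C^\infty((0,\infty)^m)$ and $\alpha\in\Z_{\ge0}^m$. Suppose that
\[
G(\gamma)=\gamma^\alpha f(|\gamma_1|^2,\dots,|\gamma_m|^2)
\]
extends smoothly to $\C^m$. Then $f$ extends smoothly to $[0,\infty)^m$, and
\[
\sup_{(0,L]^m}|\p^\beta f|\le C\,\|G\|_{C^{|\alpha|+2|\beta|}(\{\max|\gamma_k|^2\le L\})},
\]
with $C$ independent of $f$.
\end{lem}

\begin{proof}
The smooth function $G_\beta=\p_{\bar\gamma}^\beta G$ equals $\gamma^{\alpha+\beta}(\p^\beta f)(|\gamma_1|^2,\dots,|\gamma_m|^2)$. It has weight $\alpha_k+\beta_k$ under rotation of $\gamma_k$. Its Taylor series in $\gamma_k$ at $0$ thus contains only monomials $\gamma_k^i\bar\gamma_k^j$ with $i-j=\alpha_k+\beta_k$. So $G_\beta$ vanishes to order $\alpha_k+\beta_k$ along $\{\gamma_k=0\}$. For real positive $\gamma$, Taylor's formula in each variable in turn gives $|G_\beta(\gamma)|\le\gamma^{\alpha+\beta}\|G_\beta\|_{C^{|\alpha|+|\beta|}}$. This is the estimate. A function on $(0,L]^m$ whose derivatives are all bounded extends smoothly to $[0,L]^m$.
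\end{proof}

\begin{lem}\label{lem:pointwise}
Let $R$ be a regular local kernel.
\begin{enumerate}[(1)]
\item For some $N'\ge0$, every coefficient of $R$ has the form
\[
t^{-N'/2}f\big(\sqrt t,(z-w)/\sqrt t,w\big),\qquad f\in\cS .
\]
In particular, $R$ is negligible away from the diagonal.
\item The pullback of $R$ to the diagonal is smooth up to $t=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\tau=\sqrt t$ and invert the substitution of differentials in \eqref{eq:sharp}. The inverse has coefficients polynomial in $\tau^{-1}$ and $\bar u$.

For (2), write the pullback as $b_0(t,w)+dt\wedge b_1(t,w)$. Pulling $\tau^NR^\sharp$ back to $\{u=0\}$ shows that $\tau^Nb_0(|\tau|^2,w)$ and $\tau^{N+1}b_1(|\tau|^2,w)$ are smooth. Apply Lemma \ref{lem:descent} to these functions and their $w$-derivatives.
\end{proof}

\subsection{Regularity of the corrected propagator}

We need the smooth dependence of a fundamental solution on parameters, in the following form.

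\begin{lem}\label{lem:parabolic}
Let $L_p=-a^{\mu\nu}\p_\mu\p_\nu+b^\mu\p_\mu+c$ be operators on vector-valued functions of $u\in\R^d$, with coefficients smooth in $u$ and in a parameter $p\in\R^{d'}$. Assume that the $a^{\mu\nu}$ are real scalars forming a uniformly positive definite matrix. Assume also that every coefficient $f$ satisfies
\[
|\p_p^\alpha\p_u^\beta f|\le C_{\alpha\beta}\langle u\rangle^{|\alpha|},
\]
locally uniformly in $p$. Then $p\mapsto e^{-L_p}\delta(u)$ is a smooth map into the Schwartz space.
\end{lem}

\begin{proof}
All bounds below are locally uniform in $p$. Put $H^{k,l}=\langle u\rangle^{-l}H^k(\R^d)$. Conjugation by $\langle u\rangle^l$ changes only the lower-order coefficients of $L_p$, and they remain bounded with all their $u$-derivatives. G\aa rding's inequality therefore gives
\[
\Re(L_pf,f)_{H^{k,l}}\ge c'\|f\|^2_{H^{k+1,l}}-C\|f\|^2_{H^{k,l}},\qquad c'>0 .
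\]
By the resulting energy estimates, $e^{-sL_p}$ is bounded on $H^{k,l}$, uniformly for $0\le s\le1$. It is also bounded from $H^{k,l}$ to every $H^{k',l}$, uniformly for $0<s_0\le s\le1$. The operator $\p_p^\alpha L_p$ is bounded from $H^{k+2,l+|\alpha|}$ to $H^{k,l}$.

Iterating Duhamel's formula expresses each $p$-derivative of $e^{-L_p}\delta$ as a finite sum of integrals, over simplices $s_0+\dots+s_j=1$, of
\[
\pm e^{-s_0L_p}(\p_p^{\alpha_1}L_p)e^{-s_1L_p}\cdots(\p_p^{\alpha_j}L_p)e^{-s_jL_p}\delta .
\]
The loss of weight is harmless, because $\delta\in H^{-d,l}$ for all $l$. At each point of the simplex some $s_i\ge1/(j+1)$, and that factor restores any number of derivatives. The integrands are thus bounded in every $H^{k,l}$. The same bounds apply to the remainders in Duhamel's formula, which justifies the differentiation. The intersection of the $H^{k,l}$ is the Schwartz space.
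\end{proof}

\begin{thm}\label{thm:regular}
The corrected propagator $\cP_t$ is regular.
\end{thm}

\begin{proof}
Only $t\le1$ matters, and there $A_t=tQ$. Let $U$ be a chart and let $\chi$ be supported in $K\times K$, with $K\subset U$ compact. Choose $\zeta\in C_c^\infty(U)$ equal to $1$ near $K$. Choose an operator $Q'$ on $\C^n$ of the form \eqref{eq:Q} that equals $Q$ near $\operatorname{supp}\zeta$, has $(g^{i\bar j})$ positive definite, and has constant coefficients outside a compact set.

\emph{Step 1: the model on $\C^n$.} Put $\cP'_t=e^{-[\bd,tQ']}\delta_0$. Let $\hat\iota_j$ be contraction with $\p/\p\bar u^j$. The substitution \eqref{eq:sharp} turns $\iota_j$ into $\bar\tau^{-1}\hat\iota_j$ and $\p_{z^i}$ into $\tau^{-1}\p_{u^i}$. Hence it turns $tQ'$ into
\[
\widehat Q=\big(-g^{i\bar j}\p_{u^i}+\tau B^j\big)\hat\iota_j .
\]
Here and below, the functions $g^{i\bar j}$, $B^j$ and their derivatives are evaluated at $w+\tau u$. It follows that $[\bd,tQ']$ is turned into
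\begin{align*}
\widehat\cL=[\bp,\widehat Q]
={}&\big(-g^{i\bar j}\p_{u^i}+\tau B^j\big)\p_{\bar u^j}\\
&+\big(d\bar w^k+\bar\tau\,d\bar u^k+\bar u^kd\bar\tau\big)
\big(-(\p_{\bar k}g^{i\bar j})\p_{u^i}+\tau\,\p_{\bar k}B^j\big)\hat\iota_j .
\end{align*}
This operator differentiates only in $u$, and its coefficients are smooth at $\tau=0$. Since $\bar u\,\delta(u)=0$, we also have
\[
\delta_0^\sharp=|\tau|^{-2n}\delta(u)\prod_j(\bar\tau\,d\bar u^j+\bar u^jd\bar\tau)=\tau^{-n}\delta(u)\,d^n\bar u .
\]
Uniqueness for the heat equation gives, for $\tau\ne0$,
\[
\tau^n(\cP'_t)^\sharp=e^{-\widehat\cL}\big(\delta(u)\,d^n\bar u\big).
\]

Regard $\widehat\cL$ as a family with parameter $p=(\tau,w)$. Its only coefficients that are unbounded in $u$ come from $\bar u^kd\bar\tau$. Let $J$ multiply the components containing $d\bar\tau$ by $\langle u\rangle^{-1}$ and fix the others. Since $\widehat\cL$ never removes $d\bar\tau$, the family $J\widehat\cL J^{-1}$ satisfies the hypotheses of Lemma \ref{lem:parabolic}. So $\tau^n(\cP'_t)^\sharp$ is a smooth function of $(\tau,w)\in\C\times\C^n$ with values in Schwartz functions of $u$. The product of $\cP'_t$ with any compactly supported smooth function of $(z,w)$ is therefore regular.

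\emph{Step 2: comparison with $M$.} Treat $\varepsilon=dt/t$ as an odd constant. Then $\cP_t=e^{-t\cL}\delta$, where $\cL=[\bp,Q]+\varepsilon Q$ does not depend on $t$. For $w$ near $K$, the kernel $\zeta(z)\cP'_t\varpi(w)$ has initial value $\delta$, and
\[
(\p_t+\cL)(\zeta\cP'_t\varpi)=[\cL,\zeta]\cP'_t\varpi=:\mathcal E_t .
\]
The error $\mathcal E_t$ is supported away from the diagonal. It is negligible by Step 1 and Lemma \ref{lem:pointwise}(1). Since $e^{-t\cL}$ is bounded on every Sobolev space of $M$ for $t\le1$, the difference
\[
\cP_t-\zeta\cP'_t\varpi=-\int_0^te^{-(t-s)\cL}\mathcal E_s\,ds
\]
is negligible as well. Hence $\chi\cP_t$ is regular.
\end{proof}

\begin{rem}
Under \eqref{eq:sharp}, the operator $tT$ becomes $\tau/\bar\tau$ times an operator with smooth coefficients, because $T$ contains two contractions. This is why we remove it.
\end{rem}

\subsection{Smooth extension in Hepp sectors}

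\begin{prop}\label{prop:extension}
Let $R_e$, $e\in\vG_1$, be regular local kernels with a common exponent $N$. Let $\Psi$ be a smooth form supported in a fixed compact subset of $(\C^n)^{|\vG_0|}$. Let $\Theta$ be the integral of \eqref{eq:local} over $(\C^n)^{|\vG_0|}$. Then $\Theta$ extends smoothly to each chart \eqref{eq:sector}. For all $k$ and $L$ there are $l$ and $C$, independent of $\Psi$ and the $R_e$, such that in this chart
\begin{equation}\label{eq:estimate}
\|\Theta\|_{C^k([0,L]^m)}\le C\,\|\Psi\|_{C^l}\prod_e\|\tau^NR_e^\sharp\|_l .
\end{equation}
\end{prop}

\begin{proof}
Number the edges so that $t_j=r_1\cdots r_j$, and put $x_j=z_{j^+}-z_{j^-}$. Go through the edges in the order $m,m-1,\dots,1$. Keep an edge unless it is a self-loop or closes a cycle with the edges already kept. We obtain a spanning forest $\mathsf F$, and
\[
x_j=\sum_{f\in\mathsf F,\ f\ge j}c_{jf}\,x_f,\qquad c_{jf}\in\{0,\pm1\}.
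\]
Choose a root in each component of $\vG$. The positions $y$ of the roots and the vectors $x_f$, $f\in\mathsf F$, are linear coordinates on $(\C^n)^{|\vG_0|}$.

In \eqref{eq:local}, substitute $t_j=|\tau_j|^2$ and $dt_j\mapsto\tau_j\,d\bar\tau_j$. Then pull back by the holomorphic map $(\gamma,v,y)\mapsto(\tau,\bfz)$ given by
\[
\tau_j=\gamma_1\cdots\gamma_j,\qquad x_f=\tau_fv_f\quad(f\in\mathsf F),
\]
with no summation. Call the result $\Xi$. For each $\gamma\in(\C^*)^m$, the map $(v,y)\mapsto\bfz$ is a complex linear isomorphism. So both operations commute with fiber integration. If $\Theta=\sum_If_I(r)\,dr_I$, we get
\begin{equation}\label{eq:fiber}
\int_{v,y}\Xi=\sum_If_I(|\gamma_1|^2,\dots,|\gamma_m|^2)\bigwedge_{i\in I}\gamma_i\,d\bar\gamma_i .
\end{equation}

By the choice of $\mathsf F$, the function
\[
u_j:=\frac{x_j}{\tau_j}=\sum_{f\in\mathsf F,\ f\ge j}c_{jf}\,\gamma_{j+1}\cdots\gamma_f\,v_f
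\]
is a polynomial. The factor of $\Xi$ belonging to the edge $j$ is the pullback of $R_j^\sharp$ by the polynomial map $(\tau_j,u_j,z_{j^-})$. Hence $(\tau_1\cdots\tau_m)^N\Xi$ is smooth for all $\gamma\in\C^m$.

Each $\gamma$-derivative of a coefficient of this form is a finite sum of products of three kinds of factors: a polynomial in the real coordinates, a derivative of a coefficient of $\Psi$, and a derivative of a coefficient of $\tau^NR_j^\sharp$ for each $j$. The factor from $\Psi$ confines $y$ to a compact set. Since $u_f=v_f$ for $f\in\mathsf F$, the factors from the forest decay faster than any power of $|v|$. Thus $(\tau_1\cdots\tau_m)^N$ times \eqref{eq:fiber} is smooth on $\C^m$. Its derivatives on compact sets are bounded by expressions like the right side of \eqref{eq:estimate}. Now apply Lemma \ref{lem:descent} to each $f_I$.
\end{proof}

We next include large times. Let $\pi=(e_1,\dots,e_k)$ be a sequence of distinct edges, $0\le k\le m$, and let $\bft'$ denote the parameters of the other edges. The sectors
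\[
\Sigma_\pi=\big\{1\ge t_{e_1}\ge\dots\ge t_{e_k},\quad\bft'\in[1,\infty)^{m-k}\big\}
\]
partition $(0,\infty)^m$ up to a null set. On $\Sigma_\pi$ we use $\bft'$ and the coordinates $r\in[0,1]^k$ with $t_{e_j}=r_1\cdots r_j$. We write $|\bft|=\sum_et_e$.

\begin{cor}\label{cor:sectors}
In Proposition \ref{prop:extension}, assume also that, for some $c>0$, the numbers
\begin{equation}\label{eq:decay}
\sup_{t\ge1}e^{ct}\,\|\iota_{\p_t}R_e(t)\|_{C^l}
\end{equation}
are finite for all $e$ and $l$. Then the top-degree part of $\Theta$ on $\Sigma_\pi$ is $f_\pi(r,\bft')\,dr\,d\bft'$, where
\[
|\p_r^\beta f_\pi|\le C_\beta\,e^{-c|\bft'|}\qquad\text{for all }\beta .
\]
Up to a constant, $C_\beta$ is bounded by the product of $\|\Psi\|_{C^l}$ and one seminorm of each $R_e$, of the type in \eqref{eq:estimate} or \eqref{eq:decay}. The integral
\begin{equation}\label{eq:mellin}
\int_{(0,\infty)^m}\prod_et_e^{s_e}\,\Theta
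\end{equation}
converges absolutely if $\Re\sum_{e\in S}s_e>-1$ for all $S\subseteq\vG_1$. It extends meromorphically to $\C^m$, with poles only where some $\sum_{e\in S}s_e$ is a negative integer.
\end{cor}

\begin{proof}
For fixed $\bft'$, absorb into $\Psi$ the $dt$-components of the kernels of the edges outside $\pi$. Proposition \ref{prop:extension}, applied to the remaining graph, gives the bounds. On $\Sigma_\pi$ we have
\[
\prod_{j=1}^kt_{e_j}^{s_{e_j}}=\prod_{j=1}^kr_j^{s_{e_j}+\dots+s_{e_k}} .
\]
This gives the absolute convergence. Repeated integration by parts in each $r_j$ gives the continuation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, except part (3)}

By Theorem \ref{thm:regular}, the local kernels in \eqref{eq:local} are regular. They satisfy \eqref{eq:decay} by Proposition \ref{prop:propagator}(1). Proposition \ref{prop:extension} gives the smooth extension of $\widehat W$. Corollary \ref{cor:sectors} gives its integrability and a bound $|W|\le C\|\Phi\|_{C^l}$.

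The set $\{r\in[0,1]^k:r_1\cdots r_k\le\ep\}$ has volume $O(\ep|\log\ep|^{k-1})$. Together with the bound on $f_\pi$, this proves (1).

When all $\Re s_e$ are large, the double integral defining $W^{\mathrm{ZF}}(\bfs)$ converges absolutely by Lemma \ref{lem:pointwise}(1). By Fubini's theorem, it is a finite sum of integrals \eqref{eq:mellin} times the entire function $\prod_e\Gamma(s_e+1)^{-1}$. The domain of absolute convergence in Corollary \ref{cor:sectors} is convex and contains $\mathbf 0$. This proves (2). \qed

\medskip
The Stokes argument of \cite[\S6.1]{WY2} now applies on every closed complex manifold.

\begin{cor}\label{cor:anomaly}
Let the decoration of $\vG$ be holomorphic, let $\Phi$ have pure degree, and let $\widetilde{[0,L]^m}$ be the preimage of $[0,L]^m$ in $\resch$. Then, with a sign depending only on degrees,
\[
W(\vG,\bp\Phi)=\pm\lim_{L\to\infty}\int_{\p\widetilde{[0,L]^m}}\widehat W(\vG,\Phi).
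\]
\end{cor}

\begin{proof}
The vertex operators commute with $\bp$, and $\bd\cP_t=0$. Since $\widetilde W$ has full holomorphic degree, it follows that $d\widetilde W(\vG,\Phi)=\pm\widetilde W(\vG,\bp\Phi)$. Integration over $M^{|\vG_0|}$ gives $d\widehat W(\vG,\Phi)=\pm\widehat W(\vG,\bp\Phi)$. Both forms are smooth on $\resch$, so Stokes' theorem applies.
\end{proof}

\section{Cauchy principal values and a Fubini-type theorem}

In this section we prove Theorem \ref{thm:main}(3). We first realize $\int h^\lambda\check F\,d\bfz$ as the integral of a larger graph. This continues it to a neighborhood of $\lambda=0$, where its value is $W$. Mellin inversion then recovers the sharp cutoff.

\subsection{Distance functions of Hermitian metrics}

\begin{lem}\label{lem:distance}
Let $\sigma\in C^\infty(M\times M)$ be positive off the diagonal. Suppose that, near the diagonal, it equals the squared distance of a smooth Hermitian metric $g$. Then $\sigma$ is a separation function.
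\end{lem}

\begin{proof}
After multiplying $\sigma$ by a constant, we have $\sigma=g_{i\bar j}(w)x^i\bar x^j+O(|x|^3)$, which gives the lower bound. Near the diagonal, $\sigma$ satisfies the eikonal equation
\[
g^{i\bar j}(z)\,\p_{z^i}\sigma\,\p_{\bar z^j}\sigma=\sigma .
\]
Take Taylor series in $(x,\bar x)$ at fixed $w$, and set $\bar x=0$. The series of $\sigma$ becomes a formal series $\sigma_0(x)=O(x^3)$ with $(x^i+O(x^2))\p_i\sigma_0=\sigma_0$. If $\sigma_0$ had a lowest nonzero term, of degree $k\ge3$, this equation would force $k=1$. So $\sigma_0=0$.

As $\sigma$ is real, every monomial in its Taylor series is divisible by some $x^i\bar x^j$. By Borel's lemma, there are smooth $\sigma'_{ij}$ such that $\sigma-\sigma'_{ij}x^i\bar x^j$ vanishes to infinite order on the diagonal. This difference is $|x|^2$ times a smooth function.
\end{proof}

\subsection{Cutoffs as additional edges}

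Take $R=\cP_t$, and assume that $\Phi$ is supported in $U^{|\vG_0|}$ for a chart $U$. We have
\[
\int_0^1t^{-N'/2}\langle x/\sqrt t\rangle^{-N'}dt\le|x|^{-N'} .
\]
Use this and Lemma \ref{lem:pointwise}(1) for edges with distinct ends, Lemma \ref{lem:pointwise}(2) for self-loops, and \eqref{eq:decay} for large times. We find that $\check F$ is smooth on $\{h>0\}$, and that for some $\lambda_0>0$,
\begin{equation}\label{eq:crude}
\int_{(0,\infty)^m}|F(\bft,\bfz)|\,d\bft\le C\prod_{e^+\ne e^-}|z_{e^+}-z_{e^-}|^{-N'}\le C'h(\bfz)^{-\lambda_0}.
\end{equation}

\begin{prop}\label{prop:Z}
The function $Z(\lambda)=\int h^\lambda\check F\,d\bfz$, defined for $\Re\lambda\ge\lambda_0$, extends holomorphically to $\Re\lambda>-1/|a|$. It grows at most polynomially in each closed vertical strip of this half-plane, and $Z(0)=W$.
\end{prop}

\begin{proof}
Fix $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$ and $\int\psi(s)\,ds/s=1$. For a separation function $\sigma$ and $\mu\in\C$, put
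\[
R_{\sigma,\mu}=-(\sigma/t)^{\mu-1}\,\psi(\sigma/t)\,\bd(\sigma/t).
\]
Then
\begin{equation}\label{eq:newedge}
t^\mu\,\iota_{\p_t}R_{\sigma,\mu}=\sigma^\mu\,\psi(\sigma/t)/t .
\end{equation}
The function $(\sigma/t)^\sharp=\sigma_{ij}(w+\tau u,w)u^i\bar u^j$ is smooth at $\tau=0$. It is at least $c|u|^2$ when $(w+\tau u,w)$ lies in a compact subset of $U\times U$. So for $\chi\in C_c^\infty(U\times U)$, the form $(\chi R_{\sigma,\mu})^\sharp$ is smooth and vanishes for large $|u|$. Thus $\chi R_{\sigma,\mu}$ is regular with $N=0$. It also vanishes for $t\ge\max\sigma$. Its seminorms in \eqref{eq:estimate} and \eqref{eq:decay} are bounded by polynomials in $|\mu|$ when $\Re\mu$ is bounded.

Add to $\vG$ a new edge $b$ for each pair $v<v'$, with parameter $t_b$ and kernel $R_{\sigma_b,a_b\lambda}$. Consider the integral \eqref{eq:mellin} for the enlarged graph, with exponent $0$ on the old edges and $a_b\lambda$ on the new ones. By \eqref{eq:newedge}, it equals, up to a fixed sign,
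\[
\widetilde Z(\lambda)=\iint\bigg(\int h^\lambda\,F(\bft,\bfz)\prod_b\psi(\sigma_b/t_b)\,d\bfz\bigg)\prod_b\frac{dt_b}{t_b}\;d\bft .
\]
The inner integral is entire in $\lambda$. By Corollary \ref{cor:sectors}, the outer integrals converge absolutely for $\Re\lambda>-1/|a|$, with a locally uniform majorant. So $\widetilde Z$ is holomorphic there. The same corollary gives polynomial growth in vertical strips.

Let $\Re\lambda\ge0$. For fixed $\bft$, the integral over $\bfz$ and the $t_b$ converges absolutely. Also $\int_0^\infty\psi(\sigma_b/t_b)\,dt_b/t_b=1$ for almost every $\bfz$. Therefore
\[
\widetilde Z(\lambda)=\int\bigg(\int h^\lambda F(\bft,\bfz)\,d\bfz\bigg)d\bft .
\]
At $\lambda=0$ this is $W$. For $\Re\lambda\ge\lambda_0$ it is $Z(\lambda)$, by \eqref{eq:crude} and Fubini's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3)}

By a partition of unity, we may assume that $\Phi$ is supported in a small ball around a point $(p_v)\in U^{|\vG_0|}$. If the $p_v$ are distinct, then $h$ has a positive lower bound on this ball. The claim then follows from \eqref{eq:crude} and Fubini's theorem. So assume that some of the $p_v$ coincide. Let $X$ be the real Euler vector field of $(\C^n)^{|\vG_0|}$ centered at $(p_v)$.

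\emph{Step 1: derivatives along $X$.} Suppose that $p_v=p_{v'}$, and put $x=z_v-z_{v'}$. Then $Xx=x$. By Definition \ref{defn:sep}, $X^k\sigma_{vv'}=O(\sigma_{vv'})$ for every $k$, and $X\log\sigma_{vv'}\to2$ as $\bfz\to(p_v)$. If $p_v\ne p_{v'}$, then $X\log\sigma_{vv'}$ is smooth and vanishes at $(p_v)$. Hence, on a small enough ball, the function
\[
\beta=X\log h
\]
has a positive lower bound, and all $X^k\beta$ are bounded.

Consider an edge with distinct ends and $p_{e^+}=p_{e^-}$. In the expression of Lemma \ref{lem:pointwise}(1), $X$ acts on $f$ by the Euler vector field in $(u,w-p_{e^-})$. As $f$ has compact support in $w$, the result is an expression of the same form with the same $N'$. All other edges contribute smooth factors to $\check F$ on the ball. The proof of \eqref{eq:crude} therefore gives
\[
|X^k\check F|\le C_k\,h^{-\lambda_0}\qquad\text{for all }k,
\]
with the same $\lambda_0$.

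\emph{Step 2: decay of $Z$.} Let $\Re\lambda=\lambda_0$, and put $Yf=-(X+\operatorname{div}X)(f/\beta)$. Since $h^\lambda=(\lambda\beta)^{-1}Xh^\lambda$, integration by parts gives
\[
Z(\lambda)=\lambda^{-k}\int h^\lambda\,Y^k\check F\,d\bfz=O(|\lambda|^{-k})\qquad\text{for all }k .
\]
There are no boundary terms, because the flow of $X$ preserves the set of distinct configurations, and all the integrands are bounded and compactly supported by Step 1.

We now use Lindel\"of's theorem \cite[\S5.65]{Tit}: if a holomorphic function of polynomial growth in a closed vertical strip is $O(|\lambda|^{k_1})$ and $O(|\lambda|^{k_2})$ on the two edges, then it is uniformly $O(|\lambda|^{k(\Re\lambda)})$ in the strip, where $k$ interpolates linearly between $k_1$ and $k_2$. Take the left edge between $-1/|a|$ and $-c$, and the right edge at $\lambda_0$. By Proposition \ref{prop:Z}, it follows that $Z$ decays faster than any power of $|\lambda|$ in $-c\le\Re\lambda\le\lambda_0$.

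\emph{Step 3: Mellin inversion.} Put $V(\ep)=\int_{h>\ep}\check F\,d\bfz$. This function is continuous, because $Xh\ne0$ where $h>0$ on the ball. For $\Re\lambda=\lambda_0$, Fubini's theorem gives $\int_0^\infty V(\ep)\ep^{\lambda-1}d\ep=Z(\lambda)/\lambda$. We invert this formula and move the contour across $\lambda=0$:
\[
V(\ep)=\frac1{2\pi i}\int_{\Re\lambda=\lambda_0}Z(\lambda)\ep^{-\lambda}\frac{d\lambda}\lambda
=Z(0)+\frac1{2\pi i}\int_{\Re\lambda=-c}Z(\lambda)\ep^{-\lambda}\frac{d\lambda}\lambda .
\]
The right side is $W+O(\ep^c)$. \qed

\section{Divergences of the Hodge propagator}

In this section we prove Theorem \ref{thm:sharp}. On a wheel with $n-1$ edges, the leading part of the propagator contributes nothing, for reasons of degree. The next term is linear in the torsion, and we compute it.

Assume that $g$ is not K\"ahler. By Lemma \ref{lem:torsion}, we can choose a point $p$, a chart around it and an index $c$ such that
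\[
g_{i\bar j}(p)=\delta_{ij},\qquad T^{12}_c(p)\ne0 .
\]
We work in a small ball around $p$. From now on all sums are written out.

\subsection{Two terms of the heat kernel expansion}

Let $\cF_j$ be the span of the endomorphisms $B\,\theta^J\iota_K$ of $\tE$, where $B$ acts on $E$ and $|K|\le j$. Then $\cF_j\cF_k\subset\cF_{j+k}$, and all the $\theta$'s and $\iota$'s anticommute in the associated graded algebra. The supertrace vanishes on $\cF_{n-1}$. Moreover, $\Str(\theta^J\iota_1\cdots\iota_n)\ne0$ exactly when $J=\{1,\dots,n\}$.

Let $k_t(z,w)$ be the endomorphism-valued kernel of $\bp^*e^{-t\Delta}$ with respect to Lebesgue measure in the chart. Put
\[
G_t(x)=t^{-n}\langle x/\sqrt t\rangle^{-A}.
\]
Every bound involving $G_t$ is asserted for all large $A$. We use the Fourier transform for which $\p_j$ and $\p_{\bar j}$ become $i\xi_j$ and $i\bar\xi_j$, and $\delta(x)$ becomes $1$. Put
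\[
\nu=|\xi|^2,\qquad q=\sum_j\xi_j\iota_j,\qquad
\varrho_{ab}=\bar\xi_a\iota_b-\bar\xi_b\iota_a,\qquad
\vartheta^{ab}=\sum_jT^{ab}_j(p)\theta^j,
\]
and $\ell=\sum_{j,k,l}\p_{\bar k}g^{l\bar j}(p)\,\xi_l\,\theta^k\iota_j$.

\begin{lem}\label{lem:expansion}
For $t\le1$ and $x=z-w$,
\[
k_t(z,w)=k^0_t(x;w)+k^1_t(x;w)+O\big(t^{1/2}G_t(x)\big).
\]
Here $k^j_t(x;w)=t^{-n+(j-1)/2}\kappa_j(x/\sqrt t;w)$, where $\kappa_j(\,\cdot\,;w)$ is a smooth family of Schwartz functions with values in $\cF_{j+1}$. At $w=p$, the Fourier transforms in $x$ are
\begin{equation}\label{eq:symbols}
\hat k^0_t=-iq\,e^{-t\nu},\qquad
\hat k^1_t\equiv\Big(\sum_{a<b}\vartheta^{ab}(\iota_a\iota_b-tq\varrho_{ab})+tq\ell\Big)e^{-t\nu}\pmod{\cF_1}.
\end{equation}
\end{lem}

\begin{proof}
Extend the metrics to $\C^n$ so that they are constant outside a compact set. Put $z=w+\tau u$ with $\tau$ real, and leave the differentials unchanged. Apply Lemma \ref{lem:parabolic} to $\tau^2\Delta$, and compare with $M$ as in Step 2 of the proof of Theorem \ref{thm:regular}. Up to a negligible kernel, this gives
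\[
k_{\tau^2}(z,w)=\tau^{-2n-1}\kappa(\tau,u,w),\qquad\kappa=(\tau\bp^*)\,e^{-\tau^2\Delta}\delta(u),
\]
where $\kappa$ is smooth in $(\tau,w)$ with values in Schwartz functions of $u$. Let $\kappa_0$ and $\kappa_1$ be its first two Taylor coefficients at $\tau=0$. This gives the expansion.

By Lemma \ref{lem:torsion}, the Taylor expansions of the operators begin
\[
\tau\bp^*=Q_0+\tau\big(T(w)+Q_1\big)+\cdots,\qquad
\tau^2\Delta=\Delta_0+\tau(\Delta_1+\Delta_1')+\cdots .
\]
The coefficients of $Q_0$, $Q_1$ and $\Delta_1$ lie in $\cF_1$, and those of $\Delta_1'$ lie in $\cF_0$. The operators $Q_0$, $\Delta_0$ and $\Delta_1$ have constant coefficients in $u$, and $\Delta_0$ is scalar. To find $\Delta_1$, use $\Delta=[\bp,Q]+[\bp,T]$ and
\[
[\theta^k,\theta^j\iota_a\iota_b]=-\theta^j(\delta^k_a\iota_b-\delta^k_b\iota_a).
\]
At $w=p$, the symbols of $Q_0$, $\Delta_0$ and $\Delta_1$ are
\[
-iq,\qquad\nu,\qquad-i\Big(\sum_{a<b}\vartheta^{ab}\varrho_{ab}+\ell\Big).
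\]
Since $\Delta_1$ commutes with $\Delta_0$, Duhamel's formula gives
\[
\kappa_0=Q_0e^{-\Delta_0}\delta,\qquad
\kappa_1\equiv(T(w)-Q_0\Delta_1)e^{-\Delta_0}\delta\pmod{\cF_1}.
\]
This is \eqref{eq:symbols}.
\end{proof}

\subsection{The leading term of the wheel}

Label the vertices and the edges of the wheel by $2,\dots,n$. The kernel on the edge $e$ has arguments $(z_e,z_{e+1})$, where $z_{n+1}=z_2$. We use the coordinates $y=z_2$ and $\bfx=(x_e)$, where $x_e=z_e-z_{e+1}$ and $\sum_ex_e=0$.

Decorate each vertex by $\omega$, with its arguments ordered so that it cancels the factor $\varpi$ of the preceding edge. Contraction at a vertex is then composition of endomorphisms, and closing the wheel takes the supertrace. Let $I=\{1,\dots,n\}\setminus\{c\}$, and put
\[
\Phi=\varphi(y)\,\chi(\bfx)\,\Pi(\bfx)\,d\bar y^I,\qquad
\Pi(\bfx)=\begin{cases}1,&n=2,\\[2pt] |x_2|^2\,x_3^3\,x_4^4\cdots x_n^n,&n\ge3.\end{cases}
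\]
Here $x_a^a$ is the $a$-th coordinate of $x_a$. The smooth functions $\varphi$ and $\chi$ have small supports around $p$ and $0$, and $\chi=1$ near $0$. Up to a nonzero constant, which we absorb into $\varphi$,
\begin{equation}\label{eq:wheel}
F=\varphi\,\chi\,\Pi\,\Str\big(\theta^I\,k_{t_2}(z_2,z_3)\cdots k_{t_n}(z_n,z_2)\big).
\end{equation}
Its leading term will be $\varphi\chi\Omega$, where
\[
\Omega(y;\bft,\bfx)=\Pi(\bfx)\sum_{e=2}^n\Str\big(\theta^I\,k^0_{t_2}(x_2;y)\cdots k^1_{t_e}(x_e;y)\cdots k^0_{t_n}(x_n;y)\big).
\]
In the $e$-th summand, the edge $e$ carries $k^1$ and all other edges carry $k^0$.

\begin{prop}\label{prop:coefficient}
There is a constant $C\ne0$ such that, for $|\bft|=1$,
\[
\int\Omega(p;\bft,\bfx)\,d\bfx=\begin{cases}C\,T^{12}_c(p),&n=2,\\[2pt] C\,T^{12}_c(p)\,t_2(1-t_2),&n\ge3.\end{cases}
\]
For $n=2$, the integral means evaluation at $x_2=0$.
\end{prop}

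\begin{proof}
The integral over $\{\sum x_e=0\}$ is a convolution evaluated at $0$. Up to a constant, it is the integral over $\xi$ of the product of the Fourier transforms. Multiplication by $x^a$ and by $|x|^2$ become constant multiples of $\p_{\xi_a}$ and of $\Box=\sum_j\p_{\xi_j}\p_{\bar\xi_j}$. Each product lies in $\cF_n$, so we may compute in the associated graded algebra and use \eqref{eq:symbols}. The exponentials multiply to $e^{-\nu}$. The means for this Gaussian weight are
\begin{equation}\label{eq:means}
\mathbb E\,|\xi_j|^2=1,\qquad\mathbb E\,\nu=n,\qquad\mathbb E\,\nu|\xi_j|^2=n+1 .
\end{equation}

Let $(S^1)^n$ act by $\xi_j\mapsto e^{-i\phi_j}\xi_j$ and $\iota_j\mapsto e^{i\phi_j}\iota_j$. Then $q$ and $\Box$ are invariant, $\p_{\xi_a}$ has weight $\phi_a$, and $\iota_a\iota_b-tq\varrho_{ab}$ has weight $\phi_a+\phi_b$. After integration we must obtain a multiple of $\iota_1\cdots\iota_n$, which has weight $\sum_j\phi_j$. So only $(a,b)=(1,2)$ contributes. The term $q\ell$ is invariant under the diagonal circle, so it does not contribute either. The factor $\theta^I$ then selects the term $T^{12}_c(p)\theta^c$ of $\vartheta^{12}$. We write $\varrho=\varrho_{12}$.

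If $n=2$, then $t_2=1$ and $\iota_1\iota_2-q\varrho=(1-\nu)\iota_1\iota_2$. The mean of $1-\nu$ is $-1$, and we are done.

Let $n\ge3$. Apply the derivative belonging to the edge $e$ to $qe^{-t_e\nu}$ and to $(\iota_1\iota_2-t_eq\varrho)e^{-t_e\nu}$. Denote the results by $\alpha_ee^{-t_e\nu}$ and $\beta_ee^{-t_e\nu}$. Using $\Box(q\varrho)=2\iota_1\iota_2$, we find, for $a\ge3$,
\begin{align*}
\alpha_2&=t_2(t_2\nu-n-1)\,q,&\beta_2&=t_2(t_2\nu-n-2)(\iota_1\iota_2-t_2q\varrho),\\
\alpha_a&=\iota_a-t_a\bar\xi_aq,&\beta_a&=-t_a(\alpha_a\varrho+\bar\xi_a\iota_1\iota_2).
\end{align*}
After moving the odd element $\vartheta^{12}$ to the left, we need the mean of
\[
\beta_2\alpha_3\cdots\alpha_n+\sum_{a=3}^n(-1)^a\,\alpha_2\cdots\alpha_{a-1}\beta_a\alpha_{a+1}\cdots\alpha_n=(S_1+S_2)\,\iota_1\cdots\iota_n,
\]
where $S_1$ comes from the first term and $S_2$ from the sum. We have $q^2=0$ and $q\varrho\,\iota_3\cdots\iota_n=(|\xi_1|^2+|\xi_2|^2)\iota_1\cdots\iota_n$. Hence
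\begin{align*}
S_1&=t_2(t_2\nu-n-2)\Big(1-\sum_{a\ge3}t_a|\xi_a|^2-t_2(|\xi_1|^2+|\xi_2|^2)\Big),\\
S_2&=-t_2(t_2\nu-n-1)\sum_{a\ge3}t_a\big(|\xi_1|^2+|\xi_2|^2-|\xi_a|^2\big).
\end{align*}
Since $\sum_{a\ge3}t_a=1-t_2$, the formulas \eqref{eq:means} give
\[
\mathbb E\,S_1=(n+1)t_2^2(1-t_2),\qquad\mathbb E\,S_2=(n+1)t_2(1-t_2)^2 .
\]
Their sum is $(n+1)t_2(1-t_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Insert Lemma \ref{lem:expansion} into \eqref{eq:wheel}. The product of the $n-1$ factors $k^0$ lies in $\cF_{n-1}$, so its contribution vanishes identically.

\emph{The case $n=2$.} For $t\le1$ we get $F=\varphi(y)\,\Omega(y;1,0)\,t^{-2}+O(t^{-3/2})$, and $F$ decays exponentially as $t\to\infty$. By Proposition \ref{prop:coefficient}, we can choose $\varphi$ with $\mathfrak c=\int\varphi(y)\Omega(y;1,0)\,dy\ne0$. All three assertions follow.

\emph{The case $n\ge3$.} We claim that
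\begin{equation}\label{eq:decomposition}
F=\varphi\,\chi\,\Omega\,\mathbf 1_{|\bft|\le1}+F',
\end{equation}
where $e^{c'|\bft|}F'$ is integrable in $(\bft,\bfz)$ for some $c'>0$.

If $|\bft|>1$, some edge has $t_e>1/n$. Its kernel is bounded and decays exponentially in $t_e$. The other edges form a path, and the integral of $|k_t|$ over either argument is at most $Ct^{-1/2}e^{-2c't}$ for small $c'$. This proves the claim in the region $|\bft|>1$.

Now let $|\bft|\le1$. Bounding the factor with the largest $t_e$ by its supremum and integrating the others, we get
\begin{equation}\label{eq:convolution}
\int\prod_eG_{t_e}(x_e)\,d\bfx\le C|\bft|^{-n}.
\end{equation}
A factor $|x_e|$ can be replaced by $t_e^{1/2}$ at the cost of changing $A$. Thus $\Pi$ cancels all the factors $t_e^{-1/2}$ in the bounds $|k^0_t|\le Ct^{-1/2}G_t$, and leaves $t_2^{1/2}$. Each further order in Lemma \ref{lem:expansion} gains a factor $|\bft|^{1/2}$. So does the error made in replacing a base point $z_{e+1}$ by $y$. Therefore
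\[
|\Omega|\le C|\bft|\prod_eG_{t_e}(x_e),\qquad
|F-\varphi\chi\Omega|\le C|\bft|^{3/2}\prod_eG_{t_e}(x_e).
\]
The function $|\bft|^{3/2-n}$ is integrable near $0$ in $(0,\infty)^{n-1}$. With \eqref{eq:convolution}, this proves \eqref{eq:decomposition}. In particular, $F'$ makes a bounded contribution to each of the three quantities in the theorem.

Consider the scaling $(\bft,\bfx)\mapsto(\lambda\bft,\sqrt\lambda\,\bfx)$. The degrees in $\lambda$ of $\Pi$, of the product of kernels, of $d\bft$ and of $d\bfx$ are
\[
\frac n2,\qquad-n(n-1)-\frac{n-2}2,\qquad n-1,\qquad n(n-2).
\]
They add up to zero. Writing $(\bft,\bfx)=(\lambda\bft',\sqrt\lambda\,\bfx')$ with $|\bft'|=1$, we obtain
\[
\varphi\,\Omega\,dy\,d\bft\,d\bfx=\frac{d\lambda}\lambda\,d\mu(y,\bft',\bfx').
\]
The complex measure $\mu$ is absolutely continuous, and $\int\langle\bfx'\rangle\,d|\mu|<\infty$ by \eqref{eq:convolution}. Its total mass $\mathfrak c$ is the integral of $\varphi$ against a continuous function of $y$. By Proposition \ref{prop:coefficient}, this function is nonzero at $p$. We choose $\varphi$ so that $\mathfrak c\ne0$.

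Up to bounded terms, each of the three quantities has the form
\begin{equation}\label{eq:radial}
\int\bigg(\int_0^1\chi(\sqrt\lambda\,\bfx')\,\mathsf r\,\frac{d\lambda}\lambda\bigg)d\mu,
\end{equation}
where $\mathsf r$ is the regulator.
\begin{enumerate}[(1)]
\item For $W_\ep^L$, the regulator is the indicator of $\lambda\min_et'_e>\ep$. The inner integral divided by $\log(1/\ep)$ is bounded, and it tends to $1$ pointwise.
\item For the zeta function, \eqref{eq:decomposition} shows that the defining integral converges absolutely whenever all $\Re s_e>0$. It therefore gives the analytic continuation to that region. At $(s,\dots,s)$ the regulator is $\lambda^{(n-1)s}\prod_e\big((t'_e)^s/\Gamma(s+1)\big)$. The inner integral multiplied by $(n-1)s$ is bounded, and it tends to $1$ pointwise as $s\to0^+$.
\item For the principal value, the regulator is the indicator of $h>\ep$. On the support of $\Phi$, the function $h$ lies between two positive constant multiples of $\lambda^{|a|}h_0(\bfx')$, where $h_0=\prod_{v<v'}|z_v-z_{v'}|^{2a_{vv'}}$. For $\ep<1$, the inner integral is at most $C(\log(1/\ep)+\langle\bfx'\rangle)$, even with absolute values inside. This justifies the change in the order of integration. The inner integral divided by $\log(1/\ep)$ tends to $1/|a|$ wherever $h_0(\bfx')>0$, hence almost everywhere.
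\end{enumerate}
In each case, dominated convergence in \eqref{eq:radial} gives the stated asymptotics. \qed

\end{document}
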